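# A Short Proof of the Manifold Limit in Bayesian and Generalized Fiducial Inference

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulation-based Bayesian and fiducial procedures truncate a density to the region where a constraint holds up to a tolerance. Liu, Hannig and Murph (2022) showed that tight truncations converge weakly, as the tolerance vanishes, to an explicit distribution on the constraint manifold. We prove their theorem with one change of variables and one application of Prohorov's theorem. The argument uses no tubular neighborhood, co-area formula, partition of unity or error estimate, and it requires one continuous derivative of the constraint instead of two. The same change of variables also gives a short derivation of the limiting Bayesian and fiducial densities.

## 1. Introduction

Many statistical models are specified by an equation that turns parameters and random components into data. Inference can then proceed by simulating from the equation and keeping the draws that reproduce the observations within a tolerance $\varepsilon$. Both approximate Bayesian computation (ABC; e.g., Marin et al., 2012) and generalized fiducial inference (GFI; Hannig et al., 2016) work in this way. Liu, Hannig and Murph (2022, Theorem 1; henceforth LHM) identified the weak limit of the retained draws as $\varepsilon\downarrow0$. Their theorem allows an improper ambient density and a noncompact limiting manifold. Its proof, inspired by Hwang (1980), integrates over a tubular neighborhood of the manifold.

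The limiting density also arises when a distribution is conditioned on a level set (Diaconis, Holmes and Shahshahani, 2013; Da Costa, Pförtner and Cockayne, 2025), and conditioning through shrinking neighborhoods has a long history (e.g., Tjur, 1975). The usual tool for such limits is the co-area formula. Graham and Storkey (2017) applied it to ABC after replacing the kernel by a Dirac delta. Bungert and Wacker (2020) combined it with Lebesgue differentiation to obtain a limit at almost every level. De Bortoli and Desolneux (2021) combined it with regularity and tail estimates to obtain convergence rates for Gibbs measures under a growth condition. These results do not directly cover a prescribed, noncompact level set under tightness alone.

In the present paper, we shorten the proof by taking the weak limit first and identifying it afterwards. Near any point, the constraint function can serve as part of a coordinate system, in which the truncation is exactly to a ball. It follows that any subsequential limit is locally a multiple of the desired measure. The multiplier is the same in every neighborhood, and total mass one determines it. Local limits therefore never have to be summed, and tails never have to be estimated.

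The ingredients are classical. The local calculation is the one behind the Gelfand–Leray form and the pullback of a delta function (Arnold, Gusein-Zade and Varchenko, 1988; Hörmander, 1990, Section 6.1; Brylinski and Brylinski, 2026). Bungert and Wacker (2020) also used it for shrinking neighborhoods when a single coordinate system is available, and LHM also pass to subsequences. Our contribution is to show that these two steps suffice.

Section 2 states the theorem, compares the proofs, and derives the Bayesian and fiducial densities. Section 3 notes two by-products. The complete proof of the theorem is Appendix A.

## 2. Geometry of Truncation

### 2.1 General Constraints

Consider an open set $\mathcal X\subseteq\mathbb R^d$, a constraint $h:\mathcal X\to\mathbb R^n$ with $n<d$, and a possibly improper density $a:\mathcal X\to[0,\infty)$. Put
$$
\mathcal M=\{x\in\mathcal X:h(x)=0\},\qquad \mathcal M^\varepsilon=\{x\in\mathcal X:\|h(x)\|\le\varepsilon\}.
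$$
Let $P_\varepsilon$ be the probability measure whose Lebesgue density is proportional to $a\,\mathbb I_{\mathcal M^\varepsilon}$.

**Assumption 1.**

i) $h$ is continuously differentiable, and the $n\times d$ Jacobian matrix $\nabla h$ has rank $n$ everywhere;

ii) $a$ is continuous and not identically zero on $\mathcal M$, and $0<\int_{\mathcal M^\varepsilon}a(x)\,dx<\infty$ for every $\varepsilon>0$;

iii) the family $\{P_\varepsilon:\varepsilon>0\}$ is tight on $\mathcal X$.

By i), $\mathcal M$ is a submanifold of dimension $d-n$. Its Riemannian measure is defined, in any local parameterization $x=\psi(s)$, by $\lambda_{\mathcal M}(dx)=\det(\nabla\psi^\top\nabla\psi)^{1/2}\,ds$. We write
$$
\sigma_{\mathcal M}(dx)=\det\big(\nabla h(x)\nabla h(x)^\top\big)^{-1/2}\lambda_{\mathcal M}(dx).\tag{1}
$$
Measures on $\mathcal M$ are regarded as measures on $\mathcal X$ that vanish off $\mathcal M$.

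**Theorem 1** (LHM, for twice continuously differentiable $h$). *If Assumption 1 holds, then $0<\int_{\mathcal M}a\,d\sigma_{\mathcal M}<\infty$, and $P_\varepsilon$ converges weakly as $\varepsilon\downarrow0$ to the probability measure $P_0$ whose density with respect to $\lambda_{\mathcal M}$ is*
$$
f(x)=\frac{a(x)\det\big(\nabla h(x)\nabla h(x)^\top\big)^{-1/2}}{\int_{\mathcal M}a\,d\sigma_{\mathcal M}},\qquad x\in\mathcal M.\tag{2}
$$

*Remark 1.* Apart from its weaker smoothness requirement, Assumption 1 is that of LHM. They write the positivity condition as $\lambda_{\mathcal M}\{\operatorname{supp}(a)\cap\mathcal M\}>0$ and use it to make the denominator of (2) positive. Thus $\operatorname{supp}(a)$ must be read as $\{a>0\}$, and by continuity their condition is ours. If it fails, (2) is $0/0$.

Tightness refers to compact subsets of $\mathcal X$, as in their Appendix A.2. Compact subsets of $\mathbb R^d$ would not suffice: For $\mathcal X=(0,1)\times(-1,1)$, $h(x)=x_1x_2$ and $a\equiv1$, the denominator is $\int_0^1dx_1/x_1=\infty$.

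*Remark 2.* The proof of LHM uses the tubular neighborhood theorem and the volume element of Weyl (1939). It then traps each normal section of $\mathcal M^\varepsilon$ between two ellipsoids by a Taylor expansion and bounds two error terms. None of this is needed when $h$ is itself a coordinate. Their passage to the ambient space combines Prohorov's theorem with an exhaustion by compact tubes, continuity sets and a three-term estimate. We keep only Prohorov's theorem and the uniqueness of a measure with given integrals.

*Remark 3.* The shortest alternative that we can assemble from the literature has three steps:

- (a) Establish the co-area formula for submersions, by a local calculation like that of Section A.1 and a partition of unity (see, e.g., Nicolaescu, n.d.).
- (b) Show that the integral of a compactly supported continuous function over $\{h=t\}$ is continuous in $t$, again by coordinates and a partition of unity.
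- (c) Use cutoff functions and tail bounds to show that the denominator of (2) is finite and to remove the restriction to compact support.

The delta function formulas cited in Section 1 can replace (a) and (b) when $h$ is infinitely differentiable, but they do not address (c). Appendix A keeps only the local calculation from (a) and (b). One subsequence argument replaces both the partition of unity and all of (c).

One might hope to skip (c) by applying the co-area formula to $a$ itself and letting the level tend to zero. The next example shows that the required continuity can fail under Assumption 1.

*Example 1.* Let $\mathcal X=\mathbb R^2$ and $h(x)=x_2$, and let $\phi$ be the standard Gaussian density. Let $w$ be the sum over $j\ge2$ of the symmetric tent functions of height one on the disjoint intervals $[2^{-j}-4^{-j},\,2^{-j}+4^{-j}]$. The function
$$
a(x)=\phi(x_2)\big\{\phi(x_1)+w(x_2)\,|x_2|\,\phi(x_1x_2)\big\}
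$$
is positive, continuous and integrable. Its integral over $\{h=t\}$ is $\phi(t)\{1+w(t)\}$, which is discontinuous at $t=0$.

Nevertheless, $\{P_\varepsilon\}$ is tight. Since $\int_{-\varepsilon}^{\varepsilon}w(t)\,dt=O(\varepsilon^2)$, the second summand carries only $O(\delta)$ of the mass of $P_\varepsilon$ when $\varepsilon\le\delta$. Under the first summand, $x_1$ is standard Gaussian and $|x_2|\le\delta$. For $\varepsilon>\delta$, the densities of $P_\varepsilon$ are bounded by a fixed multiple of $a$. Tightness follows because $\delta>0$ is arbitrary.

### 2.2 Bayesian and Fiducial Limits

We now turn to the statistical application, on which the proof of Theorem 1 does not depend. Let $\Upsilon\subseteq\mathbb R^m$ and $\Theta\subseteq\mathbb R^q$ be open, with $q<n\le m$. Data in $\mathbb R^n$ are generated as $Y=G(U,\theta)$, where $U\in\Upsilon$ has density $\rho$ and $\theta\in\Theta$. For observed data $y$, let $\mathcal G=\{(u,\theta):G(u,\theta)=y\}$. Denote its $\theta$-sections by $\mathcal G_\theta$ and its projection onto $\Upsilon$ by $\mathcal U$.

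Let $\hat\theta(u)$ minimize $\|G(u,\theta)-y\|$ over $\Theta$. Let the columns of $N(u)$ be an orthonormal basis for the orthogonal complement of the range of $\nabla_\theta G(u,\hat\theta(u))$.

**Assumption 2.**

i) $G$ is continuously differentiable, $\nabla_uG$ has rank $n$, and $\nabla_\theta G$ has rank $q$;

ii) $\hat\theta(u)$ exists and is unique for every $u$, and $\hat\theta$ and $N$ are continuously differentiable near $\mathcal U$.

LHM obtain the differentiability of $\hat\theta$ from the implicit function theorem. We assume it, because a unique minimizer over a noncompact set need not in general be continuous.

ABC with prior $\pi$ truncates $\rho(u)\pi(\theta)$ using the constraint $G-y$. GFI truncates $\rho(u)$ using
$$
\tilde h(u)=N(u)^\top\{G(u,\hat\theta(u))-y\}.
$$
The first-order condition for $\hat\theta$ gives $\|\tilde h(u)\|=\min_\theta\|G(u,\theta)-y\|$, so $\mathcal U=\{\tilde h=0\}$. On $\mathcal U$ the residual vanishes and $N^\top\nabla_\theta G=0$. Hence $\nabla\tilde h=N^\top\nabla_uG$ there, and this matrix has rank $n-q$.

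Define $\sigma_{\mathcal G}$, $\sigma_{\mathcal G_\theta}$ and $\sigma_{\mathcal U}$ by (1), using the constraints $G-y$, $G(\cdot,\theta)-y$ and $\tilde h$, respectively. When $m=n$, $\lambda_{\mathcal G_\theta}$ is counting measure. The next result, proved in Appendix B, relates the three measures.

**Proposition 1.** *Let $\Delta=\det(\nabla_\theta G^\top\nabla_\theta G)^{1/2}$. Under Assumption 2, every Borel function $g\ge0$ on $\mathcal G$ satisfies*
$$
\int_{\mathcal G}g\,d\sigma_{\mathcal G}=\int_\Theta\int_{\mathcal G_\theta}g(u,\theta)\,\sigma_{\mathcal G_\theta}(du)\,d\theta\tag{3}
$$
*and*
$$
\int_{\mathcal U}g(u,\hat\theta(u))\,\sigma_{\mathcal U}(du)=\int_{\mathcal G}g\,\Delta\,d\sigma_{\mathcal G}.\tag{4}
$$

*Remark 4.* Suppose that the two truncations also satisfy Assumption 1. By Theorem 1, the Bayesian limit is proportional to $\rho\pi\,\sigma_{\mathcal G}$ and the fiducial limit to $\rho\,\sigma_{\mathcal U}$. By (4), the former projects to $\rho\pi\Delta^{-1}\sigma_{\mathcal U}$, evaluated at $\theta=\hat\theta(u)$, and the latter lifts to $\rho\Delta\,\sigma_{\mathcal G}$. By (3), their $\theta$-marginal densities are proportional to
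$$
\pi(\theta)\int_{\mathcal G_\theta}\rho\,d\sigma_{\mathcal G_\theta}
\qquad\text{and}\qquad
\int_{\mathcal G_\theta}\rho\,\Delta\,d\sigma_{\mathcal G_\theta},
$$
respectively. These are the formulas in Propositions 1 and 2 of LHM, the first integral being their expression for the likelihood.

## 3. Concluding Remarks

Theorem 1 rests on the fact that $dx=\sigma_{\mathcal M}(dx)\,dt$ along $\mathcal M$ when $t=h(x)$ is used as a coordinate; the precise statement is (A.2). Tightness serves only to supply a subsequential limit of total mass one.

The proof has two by-products. First, $\int_{\mathcal M^\varepsilon}a\,dx$, divided by the volume of the $\varepsilon$-ball in $\mathbb R^n$, converges to the denominator of (2), because the constant $c$ in Section A.2 does not depend on the subsequence. For a proper density $a$, this gives the leading term of the acceptance probability.

Second, the rank condition on $\nabla h$ is needed only on $\mathcal M$. The open set $\mathcal X\setminus\mathcal M$ can be added to the coordinate neighborhoods, since for $g$ compactly supported there both ends of (A.3) vanish once $\varepsilon$ is small.

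## Appendix A. Proof of Theorem 1

Write $C_c(V)$ for the continuous functions with compact support in an open set $V$. Besides multivariable calculus, we use two textbook facts.

- **(P)** Every tight sequence of probability measures on a metric space has a subsequence converging weakly to a probability measure. If all such limits coincide, the whole sequence converges (Prohorov's theorem; Billingsley, 1999, Theorem 5.1 and its corollary).
- **(R)** A Borel measure on an open set $V\subseteq\mathbb R^d$ that is finite on compact sets is determined by its integrals of functions in $C_c(V)$ (Rudin, 1987, Theorems 2.14 and 2.18).

Let $\nu(dx)=a(x)\,\sigma_{\mathcal M}(dx)$, and let $v_\varepsilon$ be the volume of the $\varepsilon$-ball in $\mathbb R^n$.

### A.1 On a Coordinate Neighborhood

Given any point of $\mathcal X$, order the coordinates as $x=(s,z)\in\mathbb R^{d-n}\times\mathbb R^n$ so that $B=\nabla_zh$ is invertible there. By the inverse function theorem, $x\mapsto(s,t)=(s,h(x))$ is a $C^1$ diffeomorphism from an open neighborhood $V$ of the point onto an open subset of $\mathbb R^d$. Call $V$ a *coordinate neighborhood*. With $A=B^{-1}\nabla_sh$,
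$$
\nabla h=B\,(A:I),\qquad
\frac{\partial x}{\partial(s,t)}=\begin{pmatrix}I&0\\-A&B^{-1}\end{pmatrix}.\tag{A.1}
$$
The set $\mathcal M\cap V=\{t=0\}$ is parameterized by $s$, so the first block column gives $\lambda_{\mathcal M}(dx)=\det(I+A^\top A)^{1/2}\,ds$. Also $\det(\nabla h\nabla h^\top)=(\det B)^2\det(I+AA^\top)$. By Sylvester's identity, $\det(I+A^\top A)=\det(I+AA^\top)$. Hence
$$
dx=\frac{ds\,dt}{|\det B|}\ \text{ on }V,\qquad
\sigma_{\mathcal M}(dx)=\frac{ds}{|\det B|}\ \text{ on }\mathcal M\cap V.\tag{A.2}
$$

For $g\in C_c(V)$, let $F(s,t)$ be $ga/|\det B|$ in the new coordinates, extended by zero. Then $F\in C_c(\mathbb R^d)$, so $t\mapsto\int F(s,t)\,ds$ is finite and continuous. Its averages over shrinking balls therefore converge to its value at zero:
$$
\frac1{v_\varepsilon}\int_{\mathcal M^\varepsilon}ga\,dx
=\frac1{v_\varepsilon}\int_{\|t\|\le\varepsilon}\int F(s,t)\,ds\,dt
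\;\longrightarrow\;\int F(s,0)\,ds=\int g\,d\nu.\tag{A.3}
$$

### A.2 On the Ambient Space

Let $P^*$ be a probability measure on $\mathcal X$ that is the weak limit of $P_{\varepsilon_i}$ for some $\varepsilon_i\to0$. By (P), at least one such limit exists. Put $c_i=v_{\varepsilon_i}/\int_{\mathcal M^{\varepsilon_i}}a\,dx$. For every coordinate neighborhood $V$ and every $g\in C_c(V)$, (A.3) gives
$$
c_i\Big\{\int g\,d\nu+o(1)\Big\}=\int g\,dP_{\varepsilon_i}\;\longrightarrow\;\int g\,dP^*.\tag{A.4}
$$

Choose one such $g\ge0$ that is positive at a point of $\mathcal M$ where $a>0$. Then $0<\int g\,d\nu<\infty$, so (A.4) forces $c_i$ to converge to a finite limit $c$. Since $c_i$ depends on neither $V$ nor $g$, (A.4) now yields $\int g\,dP^*=c\int g\,d\nu$ for all $V$ and $g$.

By (R), $P^*=c\nu$ on each coordinate neighborhood. Countably many of these cover $\mathcal X$, so $P^*=c\nu$ on $\mathcal X$. As $P^*$ has mass one, $c>0$ and $\nu(\mathcal X)=1/c\in(0,\infty)$. Thus $P^*=\nu/\nu(\mathcal X)=P_0$, whatever the sequence $\varepsilon_i$. By (P), $P_\varepsilon$ converges weakly to $P_0$. ∎

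## Appendix B. Proof of Proposition 1

Both identities compare measures on $\mathcal G$, so it suffices to verify them near each point. We apply (A.2) with two choices of the block $B$.

For (3), take $B$ to consist of $n$ independent columns of $\nabla_uG$, and let $s$ collect the other coordinates of $u$. Then $\sigma_{\mathcal G}=ds\,d\theta/|\det B|$. Holding $\theta$ fixed in the same coordinates gives $\sigma_{\mathcal G_\theta}=ds/|\det B|$, read as a point mass of size $1/|\det B|$ when $m=n$. Tonelli's theorem yields (3).

For (4), split $u=(s,z)$ with $z\in\mathbb R^{n-q}$ so that $\tilde B=\nabla_z\tilde h=N^\top\nabla_zG$ is invertible at the point. Take $B=(\nabla_zG:\nabla_\theta G)$ and $Q=\nabla_\theta G\,(\nabla_\theta G^\top\nabla_\theta G)^{-1/2}$. On $\mathcal G$, the matrix $(N:Q)$ is orthogonal, and
$$
(N:Q)^\top B=\begin{pmatrix}\tilde B&0\\Q^\top\nabla_zG&(\nabla_\theta G^\top\nabla_\theta G)^{1/2}\end{pmatrix}.
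$$
Hence $|\det B|=\Delta\,|\det\tilde B|\ne0$ near the point, and $s$ locally parameterizes both $\mathcal U$ and $\mathcal G$. By Assumption 2 ii), $u\mapsto(u,\hat\theta(u))$ is a homeomorphism from $\mathcal U$ onto $\mathcal G$, and it leaves $s$ unchanged. It therefore carries $\sigma_{\mathcal U}=ds/|\det\tilde B|$ to $\Delta\,ds/|\det B|=\Delta\,\sigma_{\mathcal G}$. ∎

## References

Arnold, V. I., Gusein-Zade, S. M. and Varchenko, A. N. (1988). *Singularities of Differentiable Maps, Volume II*. Birkhäuser.

Billingsley, P. (1999). *Convergence of Probability Measures*, 2nd ed. Wiley.

Brylinski, R. and Brylinski, J.-L. (2026). Delta functions, a local coarea formula and marginal distributions. arXiv:2610.18922.

Bungert, L. and Wacker, P. (2020). The lion in the attic – A resolution of the Borel–Kolmogorov paradox. arXiv:2009.04778.

Da Costa, N., Pförtner, M. and Cockayne, J. (2025). Constructive disintegration and conditional modes. arXiv:2508.00617.

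De Bortoli, V. and Desolneux, A. (2021). On quantitative Laplace-type convergence results for some exponential probability measures, with two applications. arXiv:2110.12922.

Diaconis, P., Holmes, S. and Shahshahani, M. (2013). Sampling from a manifold. *IMS Collections* **10**, 102–125.

Graham, M. M. and Storkey, A. J. (2017). Asymptotically exact inference in differentiable generative models. *Proceedings of AISTATS 2017*. arXiv:1605.07826.

Hannig, J., Iyer, H., Lai, R. C. S. and Lee, T. C. M. (2016). Generalized fiducial inference: A review and new results. *Journal of the American Statistical Association* **111**, 1346–1361.

Hörmander, L. (1990). *The Analysis of Linear Partial Differential Operators I*, 2nd ed. Springer.

Hwang, C.-R. (1980). Laplace's method revisited: Weak convergence of probability measures. *Annals of Probability* **8**, 1177–1182.

Liu, Y., Hannig, J. and Murph, A. C. (2022). A geometric perspective on Bayesian and generalized fiducial inference. arXiv:2210.05462.

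Marin, J.-M., Pudlo, P., Robert, C. P. and Ryder, R. J. (2012). Approximate Bayesian computational methods. *Statistics and Computing* **22**, 1167–1180.

Nicolaescu, L. I. (n.d.). The co-area formula. Notes, University of Notre Dame. https://www3.nd.edu/~lnicolae/Coarea.pdf.

Rudin, W. (1987). *Real and Complex Analysis*, 3rd ed. McGraw-Hill.

Tjur, T. (1975). *A Constructive Definition of Conditional Distributions*. Institute of Mathematical Statistics, University of Copenhagen.

Weyl, H. (1939). On the volume of tubes. *American Journal of Mathematics* **61**, 461–472.
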